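\documentclass[twocolumn,prb,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\erfc}{erfc}
\begin{document}

\title{Breakdown of the shear modulus and Kohlrausch exponent\\ in the asymmetry model for the highly viscous flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The asymmetry model is treated as an ensemble of elastically interacting double wells in the mean-field limit. The 1/3-rule is replaced by a discontinuous breakdown of the shear modulus, from three quarters of its high frequency value to zero, at a bare relaxation strength of 27/256. For a broad barrier distribution, the breakdown creates a main peak with the high frequency slope $-0.567$. This exponent is calculated in closed form. It has no adjustable parameter and does not depend on the energy landscape.
\end{abstract}

\maketitle

\section{Introduction}

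In many highly viscous liquids, the main relaxation peak falls off toward high frequency with a power close to $-1/2$ \cite{nielsen,pabst}. The origin of this Kohlrausch behavior is still under debate \cite{review}.

Buchenau's asymmetry model \cite{bu09} attributes it to the elastic interaction between local structural rearrangements. The model states that the shear modulus breaks down when the bare relaxation strength reaches 1/3, and it describes the shear response by an interpolation formula. That formula is exact at best to first order in the interaction, and the exponent has to be read off from fits. Later versions went over to the compliance \cite{bu11}, calculated the terminal stage of the flow \cite{bu18}, and abandoned the interaction as the cause of the stretching \cite{bu18c}. A subsequent estimate, $\beta=0.48$, comes from the barrier distribution itself, with a soft mode energy taken from simulations \cite{bu20}.

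Elastically coupled rearrangements have also been studied in lattice and mean-field models of facilitation \cite{ozawa,hasyim,baron,pica}, and static theories describe the softening of an equilibrated amorphous solid \cite{bevzenko,yoshino}. To my knowledge, none of these treatments gives a parameter-free exponent for the main peak.

The present paper obtains such an exponent from the assumptions of the asymmetry model. It replaces the interpolation formula by mean-field equations which obey detailed balance and contain the interaction to all orders. The equations are derived by the cavity method, at the level of rigor customary for spin glasses. The breakdown condition and the exponent are then proved for every solution of these equations.

Section II sets up the equations and proves two inequalities for a single double well. From these follow the breakdown rule, the shear response for a given landscape and the exponent. Section III compares the numbers to published data. Section IV discusses the limits of the treatment and concludes.

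\section{The model}

\subsection{The basic picture}

Consider a core of volume $\Omega$ with two stable structures $s=\pm1$, which differ by the distortion $e_i$. In a matrix with the infinite frequency shear modulus $G$, the change of structure costs the Eshelby energy \cite{eshelby,bu09}
\begin{equation}
G\Omega e_i^2/4\equiv 2u^2k_BT .
\end{equation}

Two assumptions are taken over from Ref.~\onlinecite{bu09}. The first is that the asymmetry is purely elastic, with a constant density of structures in an $n$-dimensional distortion space. The number of double wells is then proportional to $u^{n-1}du$. Five shears and one volume change make $n=6$. It is convenient to keep $n\geq1$ general and to set
\begin{equation}
k=1+n/2 .
\end{equation}

The second is that a well with barrier $V\geq0$ has the relaxation time $\tau_V=\tau_0\exp(V/k_BT)$, whatever its asymmetry. Accordingly, $s$ is reset at Poisson times of rate $1/\tau_V$, with the Boltzmann probabilities of its two momentary energies. The barrier is distributed independently of $u$. A region with many minima is represented by many overlapping double wells.

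Let $\bm\sigma$ be the vector of the $M$ independent stress components of the sample, in units of their thermal amplitude. The elastic energy is
\begin{equation}\label{energy}
E=\tfrac12k_BT\,\bm\sigma^2,\qquad \bm\sigma=\bm e-\sum_iu_is_i\bm a_i ,
\end{equation}
where $\bm a_i$ is the normalized stress pattern of well $i$ and $\bm e$ is the imposed and frozen-in strain. The mean-field step consists in taking the $\bm a_i$ as independent Gaussian vectors, with variance $1/M$ in each component. One lets $M\to\infty$ at a fixed number of wells per component, with an upper cutoff in $u$ which is removed afterwards.

The liquid is in equilibrium. Thus the $s_i(0)$ are random signs and $\bm\sigma(0)$ is an independent standard Gaussian vector. This defines $\bm e$, and by Bayes' rule the $s_i(0)$ are Boltzmann distributed at the given $\bm e$. The quantity of interest is
\begin{equation}
g(t)=G(t)/G=\langle\bm\sigma(t)\cdot\bm\sigma(0)\rangle/M .
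\end{equation}

\subsection{The self-consistent equations}

Following the cavity method \cite{mpv,agoritsas}, add one well $(u,\bm a)$ to the system. Let $\eta(t)$ be the projection on $\bm a$ of the stress which the system would have if this well never jumped. That stress is independent of $\bm a$ and $s(0)$. So $\eta$ is a Gaussian noise with covariance $g(t-t')$, independent of $s(0)$.

A jump of the new well changes the field on any other well by an amount of order $M^{-1/2}$. The response is therefore linear, and the fluctuation-dissipation theorem gives
\begin{equation}
\bm a\cdot\bm\sigma(t)=\eta(t)-u\int_0^tg(t-t')\,ds(t').
\end{equation}
By eq.~(\ref{energy}), the two states have the energies $\mp k_BTH$, up to a constant, with $H=u\,\bm a\cdot\bm\sigma+u^2s$. A partial integration yields
\begin{equation}\label{H}
H(t)=u\eta(t)+u^2g(t)s(0)-u^2\!\int_0^t\!\dot g(t-t')s(t')dt'.
\end{equation}
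A reset chooses $s=\pm1$ with probability $(1\pm\tanh H)/2$. The terms in $u^2$ are the time-dependent asymmetry of Ref.~\onlinecite{bu09}. The noise is absent there, but is required by detailed balance. Equation (\ref{H}) determines
\begin{equation}
q(t)=1-\langle s(t)s(0)\rangle ,
\end{equation}
which is also the response of $s$ to a step in its field.

Next add one stress component $\sigma_l$. It acts on well $i$ with the small field $u_ia_{il}\sigma_l$. The cross responses have random signs and cancel, so the compliance in units of $1/G$ is $j(t)=1+M^{-1}\sum_iu_i^2q_i(t)$.

To normalize the sum, let $X$ be a Gaussian variable with mean and variance both equal to $v$, and define
\begin{equation}
w(v)=\langle\sech^2X\rangle,\qquad I_k=\int_0^\infty v^{k-1}w(v)\,dv .
\end{equation}
Its density $P$ satisfies $P(-X)=e^{-2X}P(X)$. This implies $w(v)\leq e^{-v/2}$ and the Nishimori identity \cite{nishimori}
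\begin{equation}\label{nish}
\langle\phi(X)\rangle=\langle\phi(X)\tanh X\rangle\quad\text{for odd }\phi .
\end{equation}
With $d\nu=2u^{n+1}du/I_k$, one has the scaling law
\begin{equation}\label{scale}
\int w(u^2g)\,d\nu=g^{-k}
\end{equation}
for any constant $g>0$, and the compliance becomes
\begin{equation}\label{j}
j(t)=1+\int_0^\infty dV f_0(V)\int q(t)\,d\nu .
\end{equation}
In a matrix which does not relax, $q=w(u^2)(1-e^{-t/\tau_V})$. Hence $f_0(V)$ is the barrier density without interaction, as in Ref.~\onlinecite{bu09}. Its integral
\begin{equation}
x(V)=\int_0^Vf_0(V')\,dV'
\end{equation}
is the bare relaxation strength, and $x(\infty)$ is assumed to be finite. With the transform $\hat g(p)=p\int_0^\infty e^{-pt}g(t)dt$, the equations are closed by
\begin{equation}\label{close}
\hat g(p)\,\hat j(p)=1 .
\end{equation}

From here on, eqs.~(\ref{H}), (\ref{j}) and (\ref{close}) define the model. A solution is understood to be completely monotone, $g(t)=\int e^{-rt}dS(r)$, with a probability measure $S$ on the rates $r\geq0$.

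\subsection{A double well in a viscoelastic matrix}

Take first a finite sum $g(t)=\sum_\mu g_\mu e^{-r_\mu t}$. The memory can then be replaced by auxiliary variables \cite{zwanzig},
\begin{equation}
\dot y_\mu=-r_\mu(y_\mu-us)+\sqrt{2r_\mu/g_\mu}\;\xi_\mu(t),
\end{equation}
with independent white noises $\xi_\mu$ and $H=u\sum g_\mu y_\mu$. In equilibrium, $s$ is a random sign and the $y_\mu$ are independent Gaussians with mean $us$ and variance $1/g_\mu$. Integration reproduces eq.~(\ref{H}). The process $(s,y)$ is reversible, with the Dirichlet form
\begin{equation}
D(F)=\sum_\mu\frac{r_\mu}{g_\mu}\langle(\partial_\mu F)^2\rangle+\frac{\langle{\rm Var}(F|y)\rangle}{\tau_V}.
\end{equation}
Therefore $1-q$ is completely monotone, and
\begin{equation}\label{var}
1-\hat q(p)=\sup_F\left[2\langle sF\rangle-\langle F^2\rangle-D(F)/p\right].
\end{equation}
A reset changes the sign of $s$ with mean probability $w(u^2)/2$, so
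\begin{equation}\label{rate}
q(t)\leq w(u^2)\,t/\tau_V .
\end{equation}

The first inequality says that a well cannot relax more than it would in an elastic solid with the modulus $\hat g(p)$:
\begin{equation}\label{upper}
\hat q(p)\leq w\big(u^2\hat g(p)\big).
\end{equation}

For the proof, set $c_\mu=p/(p+r_\mu)$, $Y=\sum c_\mu g_\mu y_\mu$ and $d=\sum c_\mu^2g_\mu r_\mu/p$. For given $s$, $Y$ has the mean $us\hat g$ and the variance $\hat g-d$. With an independent standard Gaussian $Z$, the quantity
$\theta=\tanh u(Y+\sqrt d\,Z)$
is then the conditional mean of $s$ given $Y+\sqrt d\,Z$. So $\langle s\theta\rangle=\langle\theta^2\rangle=1-w(u^2\hat g)$. Choose the trial function $F(Y)=\langle\theta\rangle_Z$. It has $D(F)/p=d\langle F'^2\rangle$ and $\sqrt d\,F'=\langle Z\theta\rangle_Z$. Bessel's inequality gives $F^2+dF'^2\leq\langle\theta^2\rangle_Z$. The bracket in eq.~(\ref{var}) is thus at least $\langle\theta^2\rangle$, which is the assertion.

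The second inequality eliminates the fast motion. Call the modes with $r_\mu<R$ slow. Let $g_R(t)$ be their part of $g(t)$, and let $\rho_R=-\dot g_R(0)$. The conditional mean of $s$ for given slow variables is $m=\tanh H_R$, where $H_R$ is their part of $H$.

Let the slow variables move with $m$ in the place of $s$. This is again a reversible process, and its Dirichlet form $D_s$ is the slow part of $D$. The field $H_R$ obeys eq.~(\ref{H}), with $g_R$ for $g$ (also in the noise) and $m(t')$ for $s(t')$. Define
\begin{equation}
q_R(t)=1-\langle m(t)m(0)\rangle=1-\langle m(t)s(0)\rangle .
\end{equation}
This function increases from $q_R(0)=w(u^2g_R(0))$. The inequality is
\begin{equation}\label{lower}
0\leq\hat q_R(p)-\hat q(p)\leq2(p+u^2\rho_R)/\Lambda ,
\end{equation}
where $\Lambda=\frac14\kappa\min(R,1/\tau_V)$ and $\kappa=\erfc(u/\sqrt2)$.

The left half follows by restricting eq.~(\ref{var}) to functions of the slow variables. The right half is a two-scale estimate of the usual kind. Write $F=\bar F+F_\perp$, where $\bar F$ is the conditional mean for given slow variables, and $D=D_s+D_f$.

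Fix the slow variables. Let $\pi_\pm$ be the probabilities of $s=\pm1$, and $P_\pm$ the corresponding Gaussian densities of the fast variables. Their minimum $P_0=\min(P_+,P_-)$ has an integral of at least $\kappa$. Let $F_\pm$ and $\Sigma_\pm$ be the mean and variance of $F$ for $s=\pm1$, and let $\delta F=F(1,y)-F(-1,y)$.

By the Gaussian Poincar\'e inequality, the diffusive part of $D_f$ is at least $R(\pi_+\Sigma_++\pi_-\Sigma_-)$. The reset part is at least $\tau_V^{-1}\pi_+\pi_-\int P_0\,\delta F^2$. The triangle inequality, squared and integrated over $P_0$, gives
\begin{equation}
\kappa(F_+-F_-)^2\leq3\Big[\Sigma_++\Sigma_-+\int P_0\,\delta F^2\Big].
\end{equation}
The variance of $F$ is $\pi_+\Sigma_++\pi_-\Sigma_-+\pi_+\pi_-(F_+-F_-)^2$. So the three estimates combine to $D_f(F)\geq\Lambda\langle F_\perp^2\rangle$.

For a slow variable, $\partial_\mu\bar F=\overline{\partial_\mu F}+ug_\mu\overline{sF_\perp}$. Hence, for any $\epsilon>0$,
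\begin{equation}
\frac{D_s(\bar F)}{1+\epsilon}\leq D_s(F)+\frac{u^2\rho_R}{\epsilon}\langle F_\perp^2\rangle .
\end{equation}
The choice $\epsilon=2u^2\rho_R/\Lambda$ leaves
\begin{equation}
D(F)\geq D_s(\bar F)/(1+\epsilon)+\Lambda\langle F_\perp^2\rangle/2 .
\end{equation}
Maximizing separately over $\bar F$ and $F_\perp$ in eq.~(\ref{var}), one finds $\hat q(p)\geq\hat q_R((1+\epsilon)p)-2p/\Lambda$. Since $p\hat q_R(p)$ increases with $p$ and $\hat q_R\leq1$, the first term is at least $\hat q_R(p)-\epsilon$. This proves eq.~(\ref{lower}).

All these results extend to a general $S$, by discretizing it separately below and above $R$. The function $q$ is continuous in $g$ because a finite time contains only finitely many resets, and $q_R$ is continuous by Gronwall's lemma.

It also follows that a solution exists. The completely monotone $g$ with $g(0)=1$ and $|\dot g(0)|\leq x(\infty)/\tau_0$ form a convex set, compact under locally uniform convergence. For such a $g$, the $\hat j$ of eq.~(\ref{j}) is a Stieltjes function, with $j'(0)\leq x(\infty)/\tau_0$ by eq.~(\ref{rate}). Its reciprocal is a complete Bernstein function \cite{ssv}, and so is the transform of a member of the same set. This map is continuous and has a fixed point by the Schauder-Tychonoff theorem. Uniqueness will not be needed.

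\subsection{The 27/256-rule}

The rule states that \emph{wells of total bare strength $x$ reduce the modulus to the largest root $g_+(x)$ of
\begin{equation}\label{rule}
x=g^{k-1}(1-g)
\end{equation}
if $x<x_c$, and to $g_+=0$ if $x>x_c$.} The maximum of the right side defines
\begin{equation}
g_c=1-1/k,\qquad x_c=(k-1)^{k-1}/k^k .
\end{equation}
For $n=6$, one has $g_c=3/4$ and $x_c=27/256$.

To make this precise, consider a sequence of landscapes with bounded $x(\infty)$, with solutions $g$ and time units $t_*$. Call it a window of strength $x$ if, for every $\delta>0$, the wells split into three groups. The fast ones have $\tau_V/t_*\to0$ uniformly, and their strength tends to within $\delta$ of $x$. The slow ones have $\tau_V/t_*\to\infty$ uniformly. The remaining ones have a strength below $\delta$.

Measure times in units of $t_*$. By Helly's theorem, $g(t)$ converges for $t>0$ along a subsequence, to a function $g_*(t)=\int e^{-rt}dS_*(r)$. The assertions are:

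(i) Each of the two numbers $g_*(0+)$ and $g_*(\infty)$ is either zero or satisfies $x\leq g^{k-1}(1-g)$.

(ii) If $x<x_c$, then $g_*(\infty)\geq g_+(x)$.

For (i), take an $R$ which is not an atom of $S_*$, and let $\rho_*=\int_{r<R}r\,dS_*$. Equation (\ref{lower}) gives, uniformly for the fast wells with a given $u$,
\begin{equation}\label{liminf}
\liminf\hat q(p)\geq w\big(u^2S_*[0,R)\big)-\frac{8(p+u^2\rho_*)}{\kappa R}.
\end{equation}
The ratio $\rho_*/R$ vanishes both for $R\to\infty$ and for $R\to0$. Insert the positive part of the right side in eq.~(\ref{j}), using Fatou's lemma and letting $\delta\to0$. If one takes first $R\to\infty$ and then $p\to\infty$, eqs.~(\ref{scale}) and (\ref{close}) yield
\begin{equation}
1/g\geq1+xg^{-k}
\end{equation}
for $g=g_*(0+)$, unless this number is zero. Taking first $p\to0$ and then $R\to0$ yields the same for $g=g_*(\infty)$. This is (i).

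For (ii), use eq.~(\ref{rate}) for the slow wells and eq.~(\ref{upper}) for all others. Then
\begin{equation}\label{barrier}
\hat j(p)\leq1+(x+2\delta)\,\hat j(p)^k+o(1),
\end{equation}
uniformly for $p\geq p_0$, with any fixed $p_0>0$. Choose $J$ slightly above $1/g_+(x)$ and $\delta$ so small that $1+(x+2\delta)J^k<J$. Far enough along the sequence, eq.~(\ref{barrier}) forbids $\hat j(p)=J$. But $\hat j$ is continuous and $\hat j(\infty)=1$. So $\hat j(p)<J$ for all $p\geq p_0$, which proves (ii).

Together, (i) and (ii) show that $g_*(t)=g_+(x)$ for all $t>0$ whenever $x\neq x_c$. A fixed landscape with $t_*\to\infty$ is a window of strength $x(\infty)$. Thus \emph{any} landscape keeps a finite rigidity if $x(\infty)<x_c$, and loses it if $x(\infty)>x_c$. For $n=6$, the threshold is about three times lower than the one of the 1/3-rule.

\subsection{The shear response for a given energy landscape}

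Now let the barrier distribution be broad compared to $k_BT$,
\begin{equation}\label{broad}
x(V)=\Phi(\gamma V/k_BT),\qquad\gamma\to0 .
\end{equation}
Here $\Phi$ is any fixed bounded function with a positive derivative, $\Phi(0)=0$ and $\Phi(\infty)>x_c$. If $\Phi$ is exponential in the range of interest, $\gamma$ is the slope of the excess wing of Ref.~\onlinecite{bu09}.

Each $t_*=\tau_V$ at fixed $\gamma V/k_BT>0$ is a window. So $G(\tau_V)/G$ tends to $g_+(x(V))$, except at the barrier $V_c$ defined by $x(V_c)=x_c$. For $n=6$, the barrier density with interaction, $f=-dg_+/dV$, is
\begin{equation}\label{f}
f(V)=\frac{f_0(V)\,\Theta(V_c-V)}{g_+^2(4g_+-3)}+\frac34\,\delta(V-V_c),
\end{equation}
where $\Theta$ is the step function. This replaces the interpolation formula of Ref.~\onlinecite{bu09}. The enhancement of $f_0$ starts as $1+6x$, rather than $1+4x$, and diverges as $(V_c-V)^{-1/2}$.

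The $\delta$-function is the main peak. To resolve it, define $\tau_\alpha$ by $g(\tau_\alpha)=g_c/2$. The result just obtained shows that $t_*=\tau_\alpha$ is a window of strength $x_c$. Let $g_\alpha$ be any of its limit functions. Since $g_\alpha(1)=g_c/2$, assertion (i) leaves only one possibility,
\begin{equation}
g_\alpha(0+)=g_c,\qquad g_\alpha(\infty)=0 .
\end{equation}
The whole remaining modulus decays on a single time scale. A peak of finite height and width thus emerges from a landscape whose own loss is flat and of order $\gamma$.

\subsection{The Kohlrausch exponent}

The main result concerns the initial decay $h(t)=g_c-g_\alpha(t)$. \emph{For every landscape of the form (\ref{broad}) and every limit function $g_\alpha$,
\begin{equation}\label{main}
\lim_{t\to0}\frac{d\ln h}{d\ln t}=b=-\lim_{\omega\to\infty}\frac{d\ln G_\alpha''}{d\ln\omega},
\end{equation}
where $G_\alpha''$ is the loss belonging to $g_\alpha$, and $b$ is the positive root of
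\begin{equation}\label{lambda}
\frac{\Gamma(1+b)^2}{\Gamma(1+2b)}=\lambda\equiv1-\frac{3k(k-1)}{4(k+1)Q+k(k-5)},
\end{equation}
with $Q=I_{k+1}/I_k$.} The proof has three steps.

The first step expands $q_R$. Write $g_R(t)=g_R(0)-h_R(t)$ and $v=u^2g_R(0)$, and take $s(0)=1$ by symmetry. Then $H_R(t)=X(t)+\chi(t)$, where $X(t)$ is a stationary Gaussian process with mean $v$ and covariance $v-u^2h_R(|t-t'|)$, and
\begin{equation}
\chi(t)=u^2\int_0^t\dot h_R(t-t')\,[m(t')-1]\,dt' .
\end{equation}
With $z=u^2h_R(t)$, one has $|\chi|\leq2z$ up to the time $t$.

Set $\theta=\tanh X$ and $W=\sech^2X$. Expand $m(t)$ to second order in $\chi(t)$ and iterate the equation for $\chi$ once. The terms of order $u^4$ can be averaged with all $X$ taken at the same time. The term of order $u^2$ needs the first correction from Gaussian interpolation \cite{price},
\begin{multline}
\langle W(t)[\theta(t')-1]\rangle=\langle W(\theta-1)\rangle\\
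-u^2h_R(t-t')\langle W'W\rangle+O(z^2),
\end{multline}
where $W'=dW/dX$. With $(h\star h)(t)=\int_0^th(t-t')\,dh(t')$, one obtains
\begin{multline}
\langle m(t)\rangle=\langle\theta\rangle+z\langle W(\theta-1)\rangle\\
+u^4(h_R\star h_R)\langle W^2(\theta-1)\rangle\\
+\tfrac12z^2\langle W'[(\theta-1)^2-W]\rangle+\dots
\end{multline}
Every omitted term is of third order. It contains $W$ or one of its derivatives, taken within $2z$ of a Gaussian $X$ with mean and variance $v$. Such a factor is at most a constant times $e^{4z-X}$, and $\langle e^{-X}\rangle=e^{-v/2}$. With $W'=-2\theta W$, $w_l=\langle W^l\rangle$ and eq.~(\ref{nish}), the result is
\begin{multline}\label{qexp}
q_R(t)=w+zw_2+u^4w_3\,h_R\star h_R\\
-2z^2(w_2-w_3)+O\big(z^3e^{4z-v/2}\big),
\end{multline}
with an absolute constant in the error term.

The second step inserts this in the self-consistency condition. Go first along the sequence and then let $R\to\infty$. For the fast wells, $\hat q_R-\hat q$ vanishes by eq.~(\ref{lower}). So does $q_R(t)-q(t)$ for $t>0$, because $1-q$ and $1-q_R$ are bounded and completely monotone. In the same limit, $g_R(0)\to g_c$, $h_R\to h$ and $h_R\star h_R\to h\star h$.

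The limit can be taken inside eq.~(\ref{j}), since monotonicity and eq.~(\ref{upper}) give
\begin{equation}
q(t)\leq e\,\hat q(1/t)\leq e\,w\big(u^2\hat g(1/t)\big).
\end{equation}
This bound also shows that the intermediate wells contribute only $O(\delta)$. The slow wells drop out by eq.~(\ref{rate}). The error term of eq.~(\ref{qexp}) integrates to $O(h^3)$ once $h<g_c/16$.

The identity $d\langle\phi\rangle/dv=\langle\phi'+\phi''/2\rangle$, together with eq.~(\ref{nish}), gives $dw/dv=-w_2$ and $dw_2/dv=4w_2-6w_3$. Partial integrations then yield, for $v=u^2g$,
\begin{align}
\int u^2w_2\,d\nu&=k\,g^{-k-1},\nonumber\\
\int u^4w_2\,d\nu&=(k+1)Q\,g^{-k-2},\\
\int u^4w_3\,d\nu&=c\,g^{-k-2},\quad c=\tfrac16(k+1)(k+4Q).\nonumber
\end{align}
Set $c'=2(k+1)Q-2c=c-k(k+1)/2$. This is positive, because $w_2>w_3$. Since $x_cg_c^{-k}=1/kg_c$, the limiting compliance is
\begin{equation}\label{j1}
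j_\alpha=\frac1{g_c}+\frac h{g_c^2}+\frac{c\,h\star h-c'h^2}{kg_c^3}+O(h^3).
\end{equation}
On the other hand, eq.~(\ref{close}) requires $\hat j_\alpha=1/(g_c-\hat h)$, that is
\begin{equation}\label{j2}
j_\alpha=\frac1{g_c}+\frac h{g_c^2}+\frac{h\star h}{g_c^3}+\frac{h\star h\star h\star j_\alpha}{g_c^3}.
\end{equation}
The last numerator is at most $h^3j_\alpha$. Comparing the two expressions, one finds
\begin{equation}\label{hh}
h\star h=\lambda h^2+O(h^3),\qquad\lambda=c'/(c-k).
\end{equation}
This is the $\lambda$ of eq.~(\ref{lambda}), and $0<\lambda<1$.

Equation (\ref{hh}) is familiar from the mode coupling theory, where its solution $t^b$ is the von Schweidler law \cite{gotze}. The third step checks that no other behavior is possible here.

The function $h$ is positive for $t>0$ and has a completely monotone derivative. For any sequence $t_l\to0$, the functions $h(t_ly)/h(t_l)$ are bounded by $\max(1,y)$. A subsequence converges for $y>0$, together with its derivatives, to a function $\varphi$ of the same kind, with $\varphi(1)=1$ and
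\begin{equation}\label{phi}
\varphi\star\varphi=\lambda\varphi^2 .
\end{equation}
A possible jump at zero is included in the convolution. But $y\to0$ gives $\varphi(0+)^2=\lambda\varphi(0+)^2$, so there is none. Hence $\varphi>0$ and $\varphi'>0$ for all $y>0$.

Let $B(y)=y\varphi'/\varphi$, which lies between 0 and 1. Apply $y\,d/dy$ to eq.~(\ref{phi}). The right side becomes $2B(y)\,\varphi\star\varphi$. The left side becomes
\begin{equation}
y\!\int_0^y\!\varphi'(y')\varphi'(y-y')dy'=2\!\int_0^y\! y'\varphi'(y')\varphi'(y-y')dy'.
\end{equation}
At $y=1$, therefore,
\begin{equation}\label{avg}
\int_0^1[B(y')-B(1)]\,\varphi(y')\varphi'(1-y')\,dy'=0 .
\end{equation}
The local exponent is an average of its own past values.

Choose the $t_l$ such that $d\ln h/d\ln t$ tends to its upper limit $b_+$. Then $B(1)=b_+$ and $B\leq b_+$ everywhere. Equation (\ref{avg}) forces $\varphi=y^{b_+}$ for $y\leq1$, and eq.~(\ref{phi}) gives $\Gamma(1+b_+)^2/\Gamma(1+2b_+)=\lambda$. The same holds for the lower limit. This ratio of $\Gamma$-functions is strictly decreasing, so both limits equal $b$.

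Finally, $\hat h(\omega p)/h(1/\omega)\to\Gamma(1+b)p^{-b}$ for $\omega\to\infty$ and $p>0$, by dominated convergence. These are Stieltjes functions, so they converge with their derivatives in the whole cut plane. At $p=i$ this gives the second half of eq.~(\ref{main}) and completes the proof.

It remains to evaluate $Q$. Doing the integral over $v$ first, one gets
\begin{equation}\label{Ik}
I_k=\sqrt{\frac8\pi}\int_0^\infty X^{k-1/2}K_{k-1/2}(X)\sech X\,dX ,
\end{equation}
with the modified Bessel function $K$. For even $n$ this is elementary. In particular, $I_4/2$ and $I_5/2$ are the integrals of $e^{-X}\sech X$ times the polynomials $X^3+6X^2+15X+15$ and $X^4+10X^3+45X^2+105X+105$. Thus
\begin{align}
\tfrac12I_4&=15\ln2+\tfrac58\pi^2+\tfrac94\zeta(3)+\tfrac7{960}\pi^4\approx19.981,\nonumber\\
\tfrac12I_5&=105\ln2+\tfrac{35}8\pi^2+\tfrac{135}8\zeta(3)\nonumber\\
&\quad+\tfrac7{96}\pi^4+\tfrac{45}{32}\zeta(5)\approx144.806 .
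\end{align}
For the asymmetry model, $n=6$, one arrives at
\begin{equation}
\lambda=1-\frac9{5Q-1}\approx0.7446,\qquad b\approx0.567 .
\end{equation}
Table I shows that $b$ depends only weakly on the dimension of the distortion space.

\begin{table}[b]
\caption{Breakdown point and exponent for different dimensions $n$ of the distortion space.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$n$&$g_c$&$x_c$&$Q$&$\lambda$&$b$\\ \hline
2&1/2&1/4&3.408&0.828&0.429\\
4&2/3&4/27&5.308&0.772&0.522\\
6&3/4&27/256&7.247&0.745&0.567
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Comparison to experiment}

Since the exponent is fixed, it can be compared directly to published values. Reference \onlinecite{bu09} quotes Kohlrausch exponents of 0.57 for the shear peak of triphenylethylene and 0.43 for glycerol. Reference \onlinecite{bu20} finds 0.47 and 0.48 in two vacuum pump oils. Light scattering shows a generic slope of about $-1/2$ \cite{pabst}. The calculated 0.567 lies at the upper end of these values. For pure shear, $n=5$, an interpolation in Table I suggests 0.55.

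One should not read much into the agreement for triphenylethylene. The limit $\gamma\to0$ is only a rough approximation to the wing slopes 0.38 and 0.14 of the first two substances \cite{bu09}. Also, a Kohlrausch fit of the whole peak need not return the asymptotic slope.

The same limit predicts that the main peak carries three quarters of the modulus, and all faster relaxations together one quarter.

The model also fixes the asymmetry $|\Delta|=2k_BT|X|$ of the active wells. Their relaxation strength is distributed over $|X|$ as the integrand of eq.~(\ref{Ik}), independently of $g$. For $n=6$, the mean is $1.87\,k_BT$. This is half of the $3.8\,k_BT$ measured for one secondary peak \cite{olsen}. The value $4\,k_BT$ of Ref.~\onlinecite{bu09} is closer to that measurement, but it was calculated for an unstressed initial state instead of a thermal one.

\section{Discussion and conclusions}

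The idea that the main peak is nothing but a breakdown of the modulus, caused by interacting secondary relaxations, is Buchenau's \cite{bu02,bu09}. Several tools of the present treatment are also known. Random couplings between elastic defects have been used for glasses at low temperature \cite{kuhn}. The static condition behind eq.~(\ref{rule}) is the fixed point equation of multiuser detection \cite{tanaka,guo}. A jump of the modulus preceded by a square root appears in the replica theory \cite{yoshino}, and $\lambda$ is known to be a ratio of static cumulants in mean-field glasses \cite{calta}.

The new element is the combination with a constant density in distortion space. That density has no scale, so all coupling constants drop out and $g_c$, $x_c$ and $b$ become pure numbers. Moreover, no temperature has to be tuned to a critical value. With increasing time, ever higher barriers become active, and a broad landscape carries the system to the critical point by itself.

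The interaction picture was given up in Ref.~\onlinecite{bu18c} because the Kohlrausch tail of several glasses continues to low barriers, where the wells are dilute. In the present terms, these are landscapes with a $\gamma$ of the order of $\beta$, to which eq.~(\ref{main}) does not apply. The result shows that such a steep landscape is not necessary for the stretching.

The treatment has three limitations. First, it replaces the dipolar interaction by random couplings of infinite range, and the error terms of the cavity derivation have not been bounded. In three dimensions, one expects the breakdown to be rounded. Second, the exponent is established for $\gamma\to0$, and its corrections at finite $\gamma$ have not been calculated. Third, the wells are not renewed by the flow. The model therefore describes the wing, the breakdown and the high frequency side of the peak, but it does not supply the viscosity.

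In summary, the mean-field asymmetry model loses its rigidity at a bare relaxation strength of 27/256. In any broad landscape, this loss produces a main peak with three quarters of the modulus and the exponent 0.567, determined by the elastic interaction alone.

\end{document}
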